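# Existence of the global chiral fixed point of frustrated antiferromagnets down to two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $O(N)\times O(2)$ model in the local potential approximation (LPA) of the nonperturbative renormalization group, with the Litim regulator and without field expansion or discretization. We prove that a global chiral fixed point with exactly one relevant direction exists whenever $d^2(N-1)^2<12(N^2-6N+6)$, and we bound its exponents. This gives an explicit upper bound on the line $N_c(d)$, valid down to $d=2$. In $d=3$ it covers all $N\ge17$. We also prove existence for all large $N$ at each $2<d<4$, and for every $N\ge2$ when $d$ is close to 2, where numerical methods have failed. We do not settle the cases $N=2,3$ in $d=3$.

## I. Introduction

The order of the phase transition in noncollinear magnets depends on whether the $O(N)\times O(2)$ model has a once-unstable chiral fixed point (FP), called $C_+$. This FP is expected to exist above a line $N_c(d)$, whose position has been disputed for decades [1,2].

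On the perturbative side, the six-loop $\epsilon$-expansion gives $N_c(3)=5.96(19)$ [3]. Fixed-dimension series give a FP for $N=2$ and 3 [4], although a ten-loop computation suggests that it may be a resummation artifact [5]. The conformal bootstrap gives $N_c(3)>3.78$ under assumptions on spectral gaps [6]. It can exclude a FP but cannot show that one exists.

In the nonperturbative renormalization group (NPRG), Zumbach found $N_c(3)\simeq4.7$ at LPA [7]. Yabunaka and Delamotte solved the FP equation on a two-dimensional grid and followed $C_+$ down to $d=2.5$ at LPA, and to $d=2.3$ in a refined approximation [1]. Their scheme generates spurious relevant eigenvalues, which became unmanageable in lower dimensions. A calculation including second-order derivative terms gives $N_c(3)=6.0(7)$ and stops at $d=2.4$ [8]. A related functional scheme gives $N_c(3)=6.06$ [9].

The evidence for $C_+$ is thus numerical, or relies on formal expansions in $4-d$, $d-2$ [10] or $1/N$ [11]. Global FPs have been constructed rigorously for a single field, at LPA by Felder [12] and in the hierarchical model by Koch and Wittwer [13]. To our knowledge, no construction exists for the chiral FP at finite $N$, and no upper bound on $N_c(d)$ has been proved in a functional approximation.

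We provide both for the LPA equation of Ref. [1]. The number of relevant directions is established for the differential operator itself, so spurious eigenvalues play no role. The results also cover dimensions arbitrarily close to 2, below the range of Refs. [1,8].

## II. The Model

The order parameter is a real $N\times2$ matrix, and $N\geq2$ is an integer. We set $n=2N$ and $M=N-2$. "Invariant" means invariant under $O(N)\times O(2)$.

For $x\in\mathbb R^{N\times2}$, let $X=(x^Tx)^{1/2}$, with eigenvalues $x_1\ge x_2\ge0$. The usual invariants are $\rho=x_1^2+x_2^2$ and $\tau=(x_1^2-x_2^2)^2/4$. With the Frobenius norm, symmetric $2\times2$ matrices form a Euclidean $\mathbb R^3$. Its cylindrical coordinates are
$$t=(x_1+x_2)/\sqrt2,\qquad r=(x_1-x_2)/\sqrt2,\qquad\vartheta .$$
The positive matrices form a convex cone $\mathcal P$, and noncollinear order corresponds to its axis $r=0$.

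On invariant functions, $|\nabla_xf|=|\nabla_Xf|$ and
$$dx=c_N\,w\,dX,\qquad \Delta_x=\Delta_X+\nabla\ln w\cdot\nabla ,\tag{1}$$
where
$$w=(x_1x_2)^M(x_1+x_2),\qquad c_N=\frac{(2\pi)^N}{\sqrt2\,\pi\,M!}.$$
The constant follows from $\int_{\mathcal P}w\,e^{-|X|^2/2}dX=\sqrt2\,\pi M!$.

The Hessian of $f$ in $x$ consists of its Hessian in $X$, the eigenvalue $(\partial_1f+\partial_2f)/(x_1+x_2)$, and the two eigenvalues $\partial_if/x_i$, each with multiplicity $M$.

## III. The nonperturbative renormalization group equation

Let $2<d<4$, $p=2d/(d-2)>4$ and $q=p-2$. After a constant rescaling of the field $y$ and of the potential $U$, the LPA flow with the Litim regulator [14] reads
$$-k\partial_kU=\frac dp\Big[pU-y\cdot\nabla U-\mathrm{Tr}\,(1+\nabla^2U)^{-1}\Big].\tag{2}$$
This is the flow of Appendix A of Ref. [1] with $\eta=0$.

A *global FP* is a smooth invariant stationary solution on all of $\mathbb R^{N\times2}$ with $1+\nabla^2U>0$. It is *chiral* if $\partial U/\partial\tau>0$ for $0<\tau<\rho^2/4$, the invariants now being those of $y$.

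Equation (2) is the Legendre transform of the LPA Polchinski equation [15]. In terms of $u=e^{-V(x)}$, the latter has the FP equation
$$\Delta u-x\cdot\nabla u+p\,u\ln u=0 .\tag{3}$$
Given a solution, define
$$\Psi=\frac{|x|^2}2-\frac{2V}q,\qquad y=\nabla\Psi,\qquad G=\nabla^2\Psi,\qquad A=-\Delta+(x+2\nabla V)\cdot\nabla .$$
The operator $A$ is symmetric for the probability measure $\mu\propto u^2e^{-|x|^2/2}dx$, whose averages we write $\langle\cdot\rangle$. The solution with constant $\Psi$ is the high-temperature FP.

**Lemma 1.** *Let $u$ be a bounded positive invariant solution of (3), other than the high-temperature one.*

*(i) $G>0$, and the Legendre transform $\Psi^*$ defines a global FP $U=\Psi^*-|y|^2/2+n/p$.*

*(ii) The linearization of (2) at $U$ is $d(1-A/p)$. On invariant functions in $L^2(\mu)$, $A$ has a discrete spectrum $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$, and $\lambda_1<p$.*

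The proof is in Appendix A. The RG eigenvalues are $\theta_k=d(1-\lambda_k/p)$, and $\theta_0=d$ is the trivial shift of $U$. The FP is *once unstable* if $\theta_1>0>\theta_2$. Then $\nu=1/\theta_1$, and $\omega=-\theta_2$ is the smallest correction-to-scaling exponent.

## IV. Results

### A. An explicit bound on $N_c(d)$

**Theorem 1.** *Let $D=N^2-6N+6$, and suppose that*
$$d^2(N-1)^2<12D.\tag{4}$$
*Then (2) has a once-unstable global chiral FP. Its exponents satisfy*
$$\nu\ge\frac2{d-\omega_0},\qquad\omega\ge\omega_0,\qquad\text{where}\quad\omega_0=\sqrt{4-\frac{d^2(N-1)^2}{3D}} .\tag{5}$$

Condition (4) is equivalent to $d<2\sqrt3$ and
$$N>N_+(d)=\frac{36-d^2+2\sqrt{3d^2+108}}{12-d^2}.\tag{6}$$

| $d$ | $\le 2.08$ | 2.3 | 2.5 | 3 |
|---|---|---|---|---|
| existence proved for | $N\ge7$ | $N\ge8$ | $N\ge10$ | $N\ge17$ |

In $d=3$, both bounds in (5) tend to 1 as $N\to\infty$, which is the known large-$N$ value of both exponents. For $N=32$ they give $\nu>0.88$ and $\omega>0.74$. The numerical LPA values, obtained with another regulator, are $0.96$ and $0.93$ [8,9]. In all cases $\nu>2/d$, so the specific heat exponent is negative.

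The proof, in Appendix B, rewrites (3) as a logarithmic Schrödinger equation on the cone $\mathcal P$. Under (4), its potential is convex enough to preserve a class of strongly log-concave distributions of $X$. Such distributions have a single peak, which rules out the phase coexistence of a first-order transition. The gradient structure of the LPA [7] then produces a saddle point within this class, and log-concavity bounds the number of relevant directions.

### B. The vicinity of $d=2$ and large $N$

**Theorem 2.** *Equation (2) has a once-unstable global chiral FP in each of the following cases.*

*(a) $N\ge2$ is fixed and $d$ is close enough to 2. Then $(d-2)\nu\to1$ and $\omega\to2$ as $d\to2$.*

*(b) $d\in(2,4)$ is fixed and $N$ is large enough. Then $\nu\to1/(d-2)$ and $\omega\to4-d$ as $N\to\infty$.*

The proof is in Appendix C. In both limits, $u$ concentrates around the manifold of orthogonal pairs of vectors of equal length with $|x|^2=2N-3$. Its transverse profile is the Gaussian soliton of Ref. [20]. We use the reduction method developed for semiclassical Schrödinger equations [21]. Concentration at points for the logarithmic equation was proved in Ref. [22].

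### C. The curve $N_c(d)$

Theorem 1 covers all $N\ge7$ for $d\le2.08$, and Theorem 2(a) covers the five remaining values. We obtain:

**Corollary.** *There is $d_0>2$ such that, for $2<d<d_0$, the LPA has a once-unstable global chiral FP for every integer $N\ge2$. For each $2<d<4$, it has one for all but finitely many $N$.*

Thus the region without $C_+$ closes, for integer $N\ge2$, strictly before $d=2$ is reached. For $N=3$, the existence of $C_+$ in $d=2+\epsilon$ was inferred in Ref. [1] from the nonlinear sigma model. It is now proved at LPA, with $1/\nu=\epsilon+o(\epsilon)$. The result for $N=2$ should be read as a property of the LPA, which is not one-loop exact near $d=2$.

## V. Conclusion

We have constructed the global chiral FP in an explicit region of the $(d,N)$ plane, in a strip along $d=2$, and at large $N$ for all $2<d<4$. In each case it has exactly one relevant direction.

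Several questions remain open. The bound (6) is not sharp: it gives $N_+(3)\simeq16.7$, against the numerical LPA value $4.7$. The thresholds in Theorem 2 are not explicit. We have not proved uniqueness of the FP, nor treated a self-consistent anomalous dimension. Above all, we have not proved that $C_+$ is absent for $N=2$ and 3 in $d=3$, which would require a lower bound on $N_c(d)$.

## Appendix A: Properties of the fixed points

### 1. Proof of Lemma 1

Equation (3) is equivalent to
$$\Delta V-|\nabla V|^2-x\cdot\nabla V+pV=0,$$
and also to
$$\Delta\Psi+\frac q2|y|^2-(p-1)\,x\cdot y+p\Psi=n .\tag{A1}$$
Differentiation gives
$$Ay=y,\qquad AG=q(G^2-G).\tag{A2}$$

Let $\chi$ be cutoffs increasing to 1, with $\|\nabla\chi\|_\infty\to0$. Since $u$ is bounded, testing (3) with $\chi^2u$ gives $\langle|\nabla V|^2\rangle<\infty$. Hence $y\in L^2(\mu)$, and testing $Ay=y$ with $\chi^2y$ gives
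$$\langle\mathrm{Tr}\,G^2\rangle=\langle|y|^2\rangle<\infty.\tag{A3}$$

For a fixed unit vector $v$, the function $f=v\cdot Gv$ satisfies $Af+qf=q|Gv|^2\ge0$. Testing with $\chi^2f_-$, where $f_-=\max(-f,0)$, gives
$$q\langle\chi^2f_-^2\rangle\le\langle|\nabla\chi|^2f_-^2\rangle\to0.$$
So $f\ge0$. By the strong maximum principle, either $f>0$ everywhere or $f\equiv0$. The vectors with $f\equiv0$ form an invariant subspace, and the representation is irreducible. Since $\Psi$ is not constant, $G>0$.

The function $\Psi$ is even and strictly convex, so it tends to infinity. By (A1), $(p-1)x\cdot\nabla\Psi\ge p\Psi-n$, so its growth is superlinear. Hence $x\mapsto y$ is a diffeomorphism of $\mathbb R^n$. We have $\nabla U=x-y$ and $(1+\nabla^2U)^{-1}=G$, and (A1) becomes the stationary form of (2). This proves (i). Also, $\Psi\le|x|^2/2+C$ and convexity give $|y|\le C(1+|x|)$.

By (A2), $A=y\cdot\nabla_y-\mathrm{Tr}(G^2\nabla_y^2)$, which identifies the linearization of (2). Moreover,
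$$u\,(p-A)f=\big[\Delta-x\cdot\nabla+p(1+\ln u)\big](uf).\tag{A4}$$
Thus $A$ is unitarily equivalent to $-\Delta+|x|^2/4+pV$ plus a constant. Its spectrum is discrete because $V$ is bounded below.

Finally, (A1) gives $(A-p)\Psi=-n-q|y|^2/2$. Therefore
$$\langle A\Psi\,(A-p)\Psi\rangle=-q\langle y\cdot Gy\rangle<0.$$
Some invariant eigenvalue must then lie in $(0,p)$. ∎

### 2. A criterion for chirality

On the chamber $x_1>x_2>0$, set
$$j=x_2\partial_1V-x_1\partial_2V=t\,\partial_rV-r\,\partial_tV .$$
The map $x\mapsto y$ preserves the chamber, by symmetry and strict convexity. A direct computation gives
$$j=q\,y_1y_2(y_1^2-y_2^2)\,\partial U/\partial\tau.$$
The FP is therefore chiral if and only if $j>0$.

Applying $x_2\partial_1-x_1\partial_2$ to the equation for $V$ gives
$$(A+\Omega)j=pj,\qquad \Omega=\frac M{x_1^2}+\frac M{x_2^2}+\frac1{r^2}+\frac1{t^2}.$$
The function $j$ is polynomially bounded and vanishes at least linearly on the walls of the chamber. We may thus test with its positive and negative parts $j_\pm$, cutting off at infinity and near the walls. This gives
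$$\langle|\nabla j_\pm|^2+\Omega j_\pm^2\rangle\le p\langle j_\pm^2\rangle .\tag{A5}$$
If $j\ge0$ and $j\not\equiv0$, the strong maximum principle gives $j>0$.

## Appendix B: Proof of Theorem 1

We use three published results. Here $\kappa>0$, and a function $S$ is called $\kappa$-convex if $S-\kappa|X|^2/2$ is convex.

* **Brascamp–Lieb** [16, Sec. 6]. If $W$ is $2\kappa^2$-convex on a convex domain, the Dirichlet ground state of $-\Delta+W$ is $e^{-S}$ with $S$ $\kappa$-convex.
* **Caffarelli** [17]. If $S$ is $\kappa$-convex, the optimal transport map from the Gaussian $\propto e^{-\kappa|X|^2}$ to the probability $\propto e^{-2S}$ is 1-Lipschitz. In particular, $\mathrm{Var}f\le\langle|\nabla f|^2\rangle/2\kappa$.
* **Logarithmic Sobolev inequality** [23]. For $\psi$ normalized in $L^2(\mathbb R^3)$,
$$\int|\nabla\psi|^2-\frac p2\int\psi^2\ln\psi^2\ge\frac{3p}4\Big(2+\ln\frac{2\pi}p\Big).$$

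Note that (4) and $d>2$ imply $N\ge7$, so $M\ge5$.

### 1. The effective potential

Up to normalization, $\varphi=ue^{-|x|^2/4}$ solves the Euler–Lagrange equation of
$$\mathcal F=\int\Big[|\nabla\varphi|^2-\frac{p-1}4|x|^2\varphi^2-\frac p2\varphi^2\ln\varphi^2\Big]dx,\qquad\int\varphi^2dx=1 .$$
Put $\psi=(c_Nw)^{1/2}\varphi$ and $\sigma=x_1+x_2$. By (1),
$$\mathcal F=\int_{\mathcal P}\Big[|\nabla\psi|^2+\mathcal U\psi^2-\frac p2\psi^2\ln\psi^2\Big]dX+\frac p2\ln c_N,\tag{B1}$$
$$\mathcal U=\frac{M(M-2)}4\sum_i\frac1{x_i^2}-\frac1{2\sigma^2}+\frac p2\ln w-\frac{p-1}4|X|^2 .$$
The first two terms of $\mathcal U$ equal $w^{-1/2}\Delta_Xw^{1/2}$. The boundary condition on $\partial\mathcal P$ is Dirichlet, because the matrices $x$ of rank less than two have codimension $N-1\ge2$, and hence zero capacity.

For $k=2,4$ we have $(v_1+v_2)^2/\sigma^k\le\sum_iv_i^2/x_i^k$. The second derivative of $\mathcal U(x_1,x_2)$ along a unit vector $(v_1,v_2)$ is therefore at least
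$$\sum_iv_i^2\Big[\frac{3D}{2x_i^4}-\frac{p(N-1)}{2x_i^2}\Big]-\frac{p-1}2\ \ge\ -\Lambda,\qquad\Lambda=\frac{p^2(N-1)^2}{24D}+\frac{p-1}2 .$$
A symmetric convex function of the eigenvalues is a convex function of the matrix [19]. Hence $\mathcal U+\Lambda|X|^2/2$ is convex on $\mathcal P$.

Using $q/p=2/d$, we find $p^2/8-\Lambda=p^2\omega_0^2/8d^2>0$. Consequently
$$\kappa=\frac p4\Big(1+\frac{\omega_0}d\Big)\qquad\text{satisfies}\qquad p\kappa-\Lambda=2\kappa^2 .\tag{B2}$$

### 2. An invariant class

Let $\mathcal K$ be the set of convex invariant functions $\Psi$ on $\mathbb R^n$, with $\Psi(0)=0$, such that
$$S=\frac{p-1}4|X|^2-\frac q2\Psi-\frac12\ln w$$
is $\kappa$-convex on $\mathcal P$. We give $\mathcal K$ the topology of locally uniform convergence.

To each $\Psi$ we attach the normalized function $\varphi\propto e^{-(p-1)|x|^2/4+q\Psi/2}$, so that $\psi\propto e^{-S}$. Averages are taken with $\varphi^2dx$. The mean of $X$ is $m\mathbb 1$ for a number $m=m(\Psi)$. Let $\mathcal K_R=\{\Psi\in\mathcal K:m\le R\}$.

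*Compactness.* The minimizer $X_0$ of $S$ satisfies $\langle|X-X_0|^2\rangle\le3/2\kappa$, by strong convexity and integration by parts. It is therefore bounded on $\mathcal K_R$. Minimality along the ray through $X_0$, together with convexity of $\Psi$, gives $\Psi(X_0)\le(p-1)|X_0|^2/q$. Hence $S(X)\ge\kappa|X-X_0|^2/2-C$.

Since $\Psi$ is nondecreasing in each $x_i$, we can evaluate this bound at $X+\mathbb 1$, where $w\ge1$. We obtain, uniformly on $\mathcal K_R$,
$$0\le\frac q2\Psi\le\frac{p-1-2\kappa}4|x|^2+C(1+|x|).\tag{B3}$$
By convexity, $|\nabla\Psi|\le C(1+|x|)$, and gradients converge almost everywhere along convergent sequences. Thus $\mathcal K_R$ is compact, and $m$ and $\mathcal F$ are continuous on it by dominated convergence.

*A descent map.* Consider
$$H=-\Delta-\frac{p-1}4|x|^2-p\ln\varphi=-\Delta+\frac{(p-1)^2}4|x|^2-\frac{pq}2\Psi+\text{const}.$$
By (B3) and $2p\kappa>p-1$, its potential grows quadratically, uniformly on $\mathcal K_R$. Write its normalized ground state as
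$$\varphi'\propto e^{-(p-1)|x|^2/4+q\,T\Psi/2},\qquad T\Psi(0)=0.$$
We claim that $T\Psi\in\mathcal K$.

First, let $g=e^{-(p-1)|x|^2/4}$. By the Feynman–Kac formula, $g^{-1}e^{-sH}g$ is proportional to the expectation of $\exp\big(\frac{pq}2\int_0^s\Psi(z_{s'})ds'\big)$. Here $z$ is an Ornstein–Uhlenbeck process, which is affine in its starting point $x$. By Hölder's inequality this expectation is log-convex in $x$. Letting $s\to\infty$ shows that $T\Psi$ is convex.

Second, on $\mathcal P$ the operator $H$ becomes $-\Delta+\mathcal U+pS+\text{const}$. By (B2) its potential is $2\kappa^2$-convex, and the Brascamp–Lieb theorem proves the claim.

Uniform confinement bounds the ground-state energy and the second moment of $\varphi'^2$. So $T$ maps $\mathcal K_R$ into some $\mathcal K_{R'}$. It is continuous there: a limit of ground states is a positive eigenfunction of the limiting operator, hence its ground state.

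Finally, $T$ lowers $\mathcal F$, as in the concave–convex procedure [25]:
$$\mathcal F(T\Psi)=(\varphi',H\varphi')-\frac p2\int\varphi'^2\ln\frac{\varphi'^2}{\varphi^2}\le(\varphi,H\varphi)=\mathcal F(\Psi).\tag{B4}$$
Equality holds only if $T\Psi=\Psi$. In that case a constant multiple of $\varphi e^{|x|^2/4}$ is a smooth solution of (3). It is bounded, by (B3) and $\kappa>1$.

### 3. Existence

We use a mountain-pass argument [26]. The point $\Psi=0$ is fixed by $T$. It has $m^2\le N/(p-1)<M$ and
$$\mathcal F(0)=N(p-1)+\frac{pN}2\ln\frac{2\pi}{p-1}.$$

*The barrier.* Suppose $m=\sqrt M$. Jensen's inequality, with $\mathrm{Var}X\le6/p$ and $\Lambda\le p^2/8$, gives
$$\langle\mathcal U\rangle\ge\mathcal U(\sqrt M\,\mathbb 1)-\frac{3p}8.$$
Insert this in (B1), and use the logarithmic Sobolev inequality together with Stirling's bound
$$\ln M!\le(M+\tfrac12)\ln M-M+\tfrac12\ln2\pi+\frac1{12M}.$$
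The result is
$$\begin{aligned}\frac2p\big[\mathcal F-\mathcal F(0)\big]\ge{}& M\Big[\ln(p-1)-2+\frac4p\Big]+\Big[2\ln(p-1)-\frac32\ln p+\frac2p\Big]\\&+\ln(2\sqrt2)-\frac74-\frac1{12M}-\frac1{4Mp}.\end{aligned}$$
Both brackets increase with $p\ge4$, and at $p=4$ they exceed $0.098$ and $0.617$ respectively. For $M\ge5$ the right side exceeds $1/4$. Thus
$$\mathcal F\ge\mathcal F_*:=\mathcal F(0)+p/8\qquad\text{whenever } m=\sqrt M .$$

*Large $m$.* Convexity of $\Psi$ gives $4\int|\nabla\varphi|^2=\langle\Delta(-\ln\varphi^2)\rangle\le(p-1)n$. The entropy of $\varphi^2$ is at most that of the Gaussian with the same second moment. Therefore
$$\mathcal F\le C+\frac{pn}4\ln\langle|x|^2\rangle-\frac{p-1}4\langle|x|^2\rangle .$$
So $\mathcal F\to-\infty$ uniformly as $m\to\infty$, and $\{\mathcal F\ge\mathcal F_*\}$ lies in some $\mathcal K_R$.

*The saddle.* The functions $\Psi_s=s\,\mathrm{Tr}X$, $s\ge0$, are convex in $x$ and linear in $X$. They belong to $\mathcal K$, and $m(\Psi_s)\to\infty$ as $s\to\infty$. Choose $s_1$ such that $\mathcal F(\Psi_{s_1})$ is below the minimum of $\mathcal F$ on $\mathcal K_{\sqrt M}$. By (B4), all iterates of $\Psi_{s_1}$ have $m>\sqrt M$.

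Each path $s\mapsto T^k\Psi_s$, $0\le s\le s_1$, therefore crosses $m=\sqrt M$. The sets $\{s:\mathcal F(T^k\Psi_s)\ge\mathcal F_*\}$ are nonempty, compact and decreasing in $k$, so they have a common point $s$.

The orbit of this $\Psi_s$ stays in a compact set. Any of its limit points satisfies $\mathcal F(T\Psi)=\mathcal F(\Psi)\ge\mathcal F_*$. It is thus a nonzero fixed point of $T$, and Lemma 1 gives a global FP.

### 4. Stability

The law of $X$ under $\mu$ is $\psi^2dX$. By uniqueness, the Caffarelli map commutes with $O(2)$ conjugation. Composition with it preserves $L^2$ norms and symmetry types, and does not increase Dirichlet integrals. By the min–max principle, the eigenvalues of the Dirichlet form of $\psi^2dX$ dominate the Gaussian ones in each symmetry sector. This is Milman's comparison [18], applied sector by sector.

The Gaussian eigenvalues are $2\kappa$ times the degree of the Hermite polynomials. The only invariant polynomials of degree less than two are spanned by $1$ and $t$. Hence
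$$\lambda_1\ge2\kappa,\qquad\lambda_2\ge4\kappa>p .$$
Together with $\lambda_1<p$ and (B2), this proves that the FP is once unstable and gives (5).

### 5. Chirality

Suppose that $j$ changes sign. The functions $j_\pm\cos\vartheta$ have disjoint supports. By (A5) and $\Omega\ge r^{-2}$, they span a two-dimensional space with Rayleigh quotient at most $p$. But the first two Gaussian eigenvalues in this sector are $2\kappa$ and $4\kappa>p$. So $j$ does not change sign, and it remains to exclude $j\le0$.

We first bound $\langle\rho\rangle$ from below. Let $Y=\nabla_X\Psi$ and $g_i=y_i/x_i$. By (A3) and the structure of the Hessian given in Sec. II,
$$M\langle g_1^2+g_2^2\rangle\le\langle|Y|^2\rangle-\langle|\nabla_XY|^2\rangle .$$
Since $2\kappa>1$, the variance inequality bounds the right side by $|\langle Y\rangle|^2$. By the Cauchy–Schwarz inequality,
$$|\langle Y\rangle|^2=\tfrac12\langle y_1+y_2\rangle^2\le\tfrac12\langle g_1^2+g_2^2\rangle\langle\rho\rangle .$$
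Hence $\langle\rho\rangle\ge2M$.

If $j\le0$, the density of $\mu$ is nondecreasing in $r$ on every sphere. The uniform average of $r^2$ on a sphere is $\rho/2N$, because the standard Gaussian gives $x_1x_2$ the mean $N-1$. Thus $\langle r^2\rangle\ge M/N$.

On the other hand, the variance inequality for the two traceless components of $X$ gives $\langle r^2\rangle\le1/\kappa<4/p=2-4/d$. These two bounds force $d>4N/(N+2)$. This contradicts (4), which implies
$$d<\frac{4(N-3)}{N-1}<\frac{4N}{N+2}.$$
Therefore $j>0$. ∎

## Appendix C: Proof of Theorem 2

### 1. The approximate solution

Set $\varepsilon=(pN)^{-1/2}$, $t_*=\sqrt{2N-3}$ and $e=\mathbb 1/\sqrt2$. Write $X=Re+\xi/\sqrt p$. In case (a), $R$ ranges over $I=[t_*/2,2t_*]$. In case (b), $R=t_*$. From now on $\partial_t$ means the derivative with respect to $\xi_t=\xi\cdot e$.

By (1), the operator $\mathcal D=p^{-1}(\Delta-x\cdot\nabla)$ acts on invariant functions as $\Delta_\xi+B\cdot\nabla_\xi$, with
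$$B=p^{-1/2}\big(MX^{-1}+\mathbb 1/\mathrm{Tr}X-X\big).$$
Let $\ell=\varepsilon^{-1/4}$ and $b(R)=t_*^2/R-R$. For $|\xi|\le4\ell$,
$$\text{(a)}\quad B=p^{-1/2}b(R)\,e+O(|\xi|/p),\qquad\qquad\text{(b)}\quad B=-\frac2p\,\xi+O\big(\varepsilon(1+|\xi|^2)\big).$$

Put $\beta=0$ in (a), $\beta=2/p$ in (b), and $h=\frac12-\beta>0$. With $f(s)=s\ln|s|$, the limiting equation is $\Delta u-\beta\xi\cdot\nabla u+f(u)=0$. It has the solution
$$u_0=e^{3h-h|\xi|^2/2}.$$
The linearization at $u_0$ is
$$L_0=\Delta-\beta\xi\cdot\nabla+1+\ln u_0=u_0\big[\Delta-(1-\beta)\xi\cdot\nabla+1\big]u_0^{-1}.$$
This is a harmonic oscillator. Its invariant eigenvalues are $1$ and $\beta$, both simple, followed by $2\beta-1<0$ and lower ones. Its bounded invariant kernel is trivial in (b), and is spanned by $\partial_tu_0$ in (a).

Let $\chi$ be a radial cutoff equal to 1 for $|\xi|\le\ell$ and to 0 for $|\xi|\ge2\ell$. Define $u_1=\chi u_0+\varepsilon^2$ on $\mathbb R^n$. The residual $\varrho=\mathcal Du_1+f(u_1)$ is $O(\varepsilon)$ in the supremum norm. In (a), more precisely,
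$$\varrho=p^{-1/2}b(R)\,\partial_tu_0+o(\varepsilon).$$

### 2. The exact solution

For a continuous invariant $v$ with $\|v\|_\infty\le\varepsilon^{1/2}$, set
$$c_v=\frac{f(u_1+v)-f(u_1)}v.$$
This function is bounded and continuous. As $\varepsilon\to0$, it tends to $1+\ln u_0$ locally uniformly in $\xi$. It also satisfies $c_v\le1+\ln(u_1+\varepsilon^{1/2})$, so $c_v\le-1$ everywhere outside a fixed ball $|\xi|\le L$.

Let $Z=\xi_t\chi_0(|\xi|)$, where $\chi_0\ge0$ is a fixed nonzero bump supported in this ball. Consider the linear problem for a bounded invariant function $v'$ and a number $a$:
$$(\mathcal D+c_v)v'=g+aZ,\qquad\int v'Z\,d\xi=0 .\tag{C1}$$
In case (b), we set $a=0$ and omit the constraint. We claim that, for small $\varepsilon$,
$$\|v'\|_\infty+|a|\le C\|g\|_\infty .\tag{C2}$$

Suppose not, and take a sequence with $\varepsilon\to0$, $\|g\|_\infty\to0$ and left side equal to 1. The maximum principle holds for bounded functions outside the ball, with $|x|^2+C$ as a barrier at infinity. It gives
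$$\|v'\|_\infty\le\max\Big(\sup_{|\xi|\le L}|v'|,\ \|g\|_\infty\Big).$$
Local elliptic estimates in $\xi$ then give a nonzero bounded limit $(v',a)$ with $L_0v'=aZ$. In (b) this is impossible. In (a), pairing with $\partial_tu_0$ gives $a=0$, because $\int Z\partial_tu_0<0$. The constraint then gives $v'=0$, a contradiction.

The operator $\mathcal D+\min(c_v,-1)$ is invertible on bounded functions, by the maximum principle and exhaustion by balls. It differs from $\mathcal D+c_v$ by a compactly supported potential. The Fredholm alternative and (C2) therefore give a unique solution of (C1).

Now take $g=-\varrho$. Then $\|v'\|_\infty\le C\varepsilon\le\varepsilon^{1/2}$. In (a), we multiply (C1) by $\sqrt p$, pass to the limit as above and pair with $\partial_tu_0$. This gives, uniformly,
$$\sqrt p\,a=b(R)\,\frac{\int(\partial_tu_0)^2}{\int Z\partial_tu_0}+o(1).\tag{C3}$$
So $a<0$ at the left end of $I$, and $a>0$ at the right end.

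Consider the map $(v,R)\mapsto(v',R')$, where $R'$ is the point of $I$ nearest to $R-a$. For locally uniform convergence it is continuous, by uniqueness in (C1), and has relatively compact image, by elliptic estimates. The Schauder–Tychonoff theorem gives a fixed point. The signs of $a$ exclude the ends of $I$, so $a=0$, and (C3) gives $R\to t_*$. In (b), the same argument applies to $v$ alone.

Thus $u=u_1+v$ is bounded and satisfies $\mathcal Du+f(u)=0$. It could be negative only where $\ln|u|\le-1$, which the maximum principle excludes.

To see that $u>0$, note that $\varphi=ue^{-|x|^2/4}$ locally satisfies $\Delta\varphi\le\gamma(\varphi)$, with $\gamma(s)=s(C+p|\ln s|)$. Vázquez's strong maximum principle [24] states that a nonnegative solution of such an inequality is positive or identically zero, provided $\gamma$ is nondecreasing near 0, $\gamma(0)=0$ and $\int_0(s\gamma(s))^{-1/2}ds=\infty$. These conditions hold here.

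Hence $u$ is a smooth positive solution of (3), and $u\to u_0$ in $C^2_{\rm loc}$. It is small at $x=0$, so it is not the high-temperature solution. Lemma 1 applies.

### 3. Eigenvalues

By (A4), the numbers $\theta_k/d$ are the invariant eigenvalues of $\mathcal L=\mathcal D+1+\ln u$ in $L^2(e^{-|x|^2/2}dx)$. After normalization at $\xi=0$, the reduced weight tends locally to $e^{-\beta|\xi|^2/2}$.

These eigenvalues converge to those of $L_0$. For the lower bound, use cut-off eigenfunctions of $L_0$ in the min–max principle. For the upper bound, take orthonormal eigenfunctions whose eigenvalues are bounded below. They have bounded Dirichlet integrals and bounded integrals against $|\ln u|$. Since $u\le u_0+o(1)$, their mass outside a large ball is uniformly small. Along a subsequence they therefore converge to orthonormal eigenfunctions of $L_0$.

We obtain $\theta_1/d\to\beta$ and $\theta_2/d\to2\beta-1<0$, while $\theta_1>0$ by Lemma 1. The FP is once unstable, and the limits in (b) and the limit of $\omega$ in (a) follow.

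For $\nu$ in case (a), enlarge $L$ so that $L\ge4$ and $\ln u\le-2$ outside the ball. On $L\le|\xi|\le4\ell$, comparison gives
$$u\le C\big(e^{-|\xi|}+e^{|\xi|-4\ell}\big).$$
So $u$ decays exponentially on the support of $\chi$. By interior estimates, so do the local $L^2$ norms of its first two derivatives.

Differentiating the equation gives $\mathcal L\,\partial_tu=-\partial_tB\cdot\nabla u$. On the support of $\chi$ we have $p\,\partial_tB=-2e+o(1)$, since $b'(t_*)=-2$. Hence, in norm,
$$\mathcal L(\chi\partial_tu)=\frac2p\,\chi\partial_tu+o(1/p).$$
Thus $\mathcal L$ has an eigenvalue $2/p+o(1/p)$, which can only be $\theta_1/d$. This gives $\theta_1=(d-2)(1+o(1))$.

### 4. Chirality

In the ball $|\xi|\le L$, convergence in $C^2$ and rotational symmetry give
$$j/r=p\,t\,(h+o(1))+O(\sqrt p)>0,$$
because $t\sqrt p\to\infty$. So $j_-$ is supported outside the ball, where $1+\ln u<0$.

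If $j_-\not\equiv0$, the quadratic form of (A4) gives $\langle|\nabla j_-|^2\rangle>p\langle j_-^2\rangle$, which contradicts (A5). Hence $j\ge0$, and then $j>0$. ∎

## References

[1] S. Yabunaka and B. Delamotte, arXiv:2409.17897.
[2] B. Delamotte, D. Mouhanna and M. Tissier, Phys. Rev. B **69**, 134413 (2004).
[3] M. V. Kompaniets, A. Kudlis and A. I. Sokolov, Nucl. Phys. B **950**, 114874 (2020).
[4] A. Pelissetto, P. Rossi and E. Vicari, Phys. Rev. B **63**, 140414 (2001).
[5] P. Ribeca, arXiv:2610.39307, as summarized in Ref. [9].
[6] M. Reehorst, S. Rychkov, B. Sirois and B. C. van Rees, SciPost Phys. **18**, 060 (2025).
[7] G. Zumbach, Phys. Rev. Lett. **71**, 2421 (1993); Nucl. Phys. B **413**, 754 (1994).
[8] C. A. Sánchez-Villalobos, B. Delamotte and N. Wschebor, Phys. Rev. E **111**, 034104 (2025).
[9] C. A. Sánchez-Villalobos and A. Codello, arXiv:2612.37802.
[10] P. Azaria, B. Delamotte and T. Jolicoeur, Phys. Rev. Lett. **64**, 3175 (1990).
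[11] A. Pelissetto, P. Rossi and E. Vicari, Nucl. Phys. B **607**, 605 (2001).
[12] G. Felder, Commun. Math. Phys. **111**, 101 (1987).
[13] H. Koch and P. Wittwer, Commun. Math. Phys. **106**, 495 (1986).
[14] C. Wetterich, Phys. Lett. B **301**, 90 (1993); D. F. Litim, Phys. Rev. D **64**, 105007 (2001).
[15] T. R. Morris, JHEP **07**, 027 (2005).
[16] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
[17] L. A. Caffarelli, Commun. Math. Phys. **214**, 547 (2000).
[18] E. Milman, arXiv:1508.00606.
[19] C. Davis, Arch. Math. **8**, 276 (1957).
[20] I. Białynicki-Birula and J. Mycielski, Ann. Phys. **100**, 62 (1976).
[21] A. Floer and A. Weinstein, J. Funct. Anal. **69**, 397 (1986); A. Ambrosetti, A. Malchiodi and W.-M. Ni, Commun. Math. Phys. **235**, 427 (2003).
[22] C. Zhang and X. Zhang, arXiv:1905.06687.
[23] F. B. Weissler, Trans. Amer. Math. Soc. **237**, 255 (1978).
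[24] J. L. Vázquez, Appl. Math. Optim. **12**, 191 (1984).
[25] A. L. Yuille and A. Rangarajan, Neural Comput. **15**, 915 (2003).
[26] A. Ambrosetti and P. H. Rabinowitz, J. Funct. Anal. **14**, 349 (1973).
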